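\documentclass[11pt]{article}
\usepackage{a4,amsmath,amsfonts,amssymb,amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Optimal norm bounds for the error of splitting methods\\ in unitary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error of a splitting method with skew-adjoint generators can be bounded in terms of its order $p$, the step size $h$ and the sum $L$ of the norms of the exponents in the method and in the exact flow. We determine the best bound of this kind for every $p$ and every $h$. It is the value of an extremal problem for entire functions, which we evaluate up to an absolute constant, and it never exceeds $2\big(\e hL/(4p+4)\big)^{p+1}$. This improves the estimates of Casas and Murua by a factor of about $2^{p+1}/\sqrt{2\pi(p+1)}$, including those that they obtain for symmetric schemes, and it needs no symmetry. The same gain holds for the remainders of their refined estimates. The bound is exactly optimal when the order is assumed for the given operators. For methods that have order $p$ for all operators, it is optimal up to a factor $\Oh(\sqrt{\log(p+1)})$, uniformly in $h$.
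\end{abstract}

\section{Introduction}

Splitting methods, known as product formulas in quantum computing, replace the flow of a differential equation by a composition of flows that are easier to compute \cite{BCM,MQ}. In unitary problems they preserve the norm, so local errors at worst add up. An explicit bound for one step therefore tells us how many steps suffice to reach a given accuracy.

We work with the equation
\[
 \frac{du}{dt}=Au,\qquad A=A_1+\cdots+A_N,
\]
where the $A_i$ are bounded skew-adjoint operators on a complex Hilbert space. A splitting method approximates $\e^{hA}$ by
\begin{equation}\label{method}
 \Psi(h)=\e^{hC_r}\cdots\e^{hC_1},\qquad C_j=\tau_jA_{i_j},\quad \tau_j\in\mathbb R .
\end{equation}
We say that it is \emph{of order $p\ge1$ for the given operators} if
\begin{equation}\label{order}
 \Psi(h)-\e^{hA}=\Oh(h^{p+1})\qquad\text{as }h\to0,
\end{equation}
and \emph{of classical order $p$} if \eqref{order} holds for every choice of bounded operators $A_i$. It is \emph{symmetric} if it coincides with the reversed product $\Psi^*(h)=\Psi(-h)^{-1}$. Throughout, $h>0$ and
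\[
 n=p+1,\qquad a=\sum_{i=1}^N\|A_i\|,\qquad \ell=\sum_{j=1}^r\|C_j\|,\qquad L=\|A\|+\ell\le a+\ell .
\]

Rigorous error analysis for these methods includes Suzuki's bounds for the Lie--Trotter and Strang schemes \cite{Suz} and the commutator bounds of arbitrary order in \cite{CSTWZ,SM}. Much tighter computable bounds have recently been found for geometrically local Hamiltonians \cite{LWFGC}. Among bounds that use only the norms of the operators and the size of the coefficients, the best we know are those of Casas and Murua \cite[Theorems 2.3 and 2.9]{CM}. Under hypothesis \eqref{order} they read
\begin{equation}\label{old}
 \|\Psi(h)-\e^{hA}\|\le
 \begin{cases}
 \dfrac{h^n}{n!}\,(a^n+\ell^n) & \text{in general},\\[2ex]
 \dfrac{2}{n!}\Big(\dfrac{h(a+\ell)}2\Big)^n & \text{for symmetric schemes}.
 \end{cases}
\end{equation}
By convexity, the second expression is never larger than the first. Both come from estimating a Taylor remainder.

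In this paper we use the fact that the error stays bounded for all real step sizes, however large. Together with its growth in the complex plane, this gives
\begin{equation}\label{new}
 \|\Psi(h)-\e^{hA}\|\le 2\,\Omega_n\Big(\frac{hL}2\Big)\le 2\Big(\frac{\e hL}{4n}\Big)^n
\end{equation}
for every method, symmetric or not (Theorem \ref{main}). Here $\Omega_n$ is the extremal function defined in \eqref{Omega}. The last expression improves even the second line of \eqref{old} by a factor of about $2^n/\sqrt{2\pi n}$. Section \ref{refined} transfers this gain to estimates in which the first error terms are computed explicitly.

Section \ref{optimal} shows that there is little or nothing left to gain. Under hypothesis \eqref{order}, the first inequality in \eqref{new} is best possible for every $p$, $h$ and $L$ (Theorem \ref{exact}). For symmetric or general methods of classical order $p$, the worst case is smaller by at most a factor $\Oh(\sqrt{\log(p+1)})$ (Corollary \ref{twosided}).

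Several ingredients are borrowed. Cutting the error in two halves appears in \cite[Lemma 2.6]{CM} for symmetric schemes, and the commutator bounds of \cite{SM} allow a free cutting point. The proof of Theorem \ref{exact} uses the completion and factorization techniques of quantum signal processing \cite{LYC,Haah}. The examples of classical order are built from Uhrig's decoupling sequence \cite{Uhr}. Its order for arbitrary operators was established in \cite{YL,UL}, and we use the rotation argument of Murota, Dai and Koczor \cite{MDK}, which we extend to complex angles to estimate the error.

\section{Bounds in terms of the operator norms}\label{norms}

We first bound a class of scalar functions, and then show that the matrix elements of the error, suitably transformed, belong to that class.

\subsection{An extremal problem for entire functions}

For $n\ge0$, let $\B_n$ be the set of entire functions such that
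\[
 |f(z)|\le\e^{|\im z|}\quad(z\in\mathbb C),\qquad f(z)=\Oh(z^n)\quad(z\to0).
\]
By the Phragm\'en--Lindel\"of principle, the first condition holds as soon as $f$ has exponential type at most $1$ and $|f|\le1$ on $\mathbb R$ \cite[Theorem 6.2.4]{Boas}. We set
\begin{equation}\label{Omega}
 \Omega_n(x)=\sup_{f\in\B_n}|f(x)|,\qquad x\ge0 .
\end{equation}
Clearly $\Omega_n\le1$. Also, $\Omega_n$ is nondecreasing, since $f(\rho z)\in\B_n$ whenever $f\in\B_n$ and $0\le\rho\le1$.

For $n\ge1$ we compare $\Omega_n$ with the elementary function
\[
 \K_n(x)=\left(\frac{x\,\e^{\sqrt{1-x^2/n^2}}}{n+\sqrt{n^2-x^2}}\right)^{n}\quad(0\le x\le n),\qquad \K_n(x)=1\quad(x\ge n).
\]
For $0<x<n$ we shall always write
\begin{equation}\label{param}
 x=\frac n{\cosh\alpha},\qquad \sigma=\sqrt{n^2-x^2}=n\tanh\alpha,\qquad\text{so that}\qquad \K_n(x)=\e^{\sigma-n\alpha},
\end{equation}
with $\alpha>0$. Since $\e^u/(1+u)$ increases on $[0,1]$, the quotient $\K_n(x)/x^n$ is nonincreasing. Thus
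\begin{equation}\label{Kprop}
 \K_n(x)\le\Big(\frac{\e x}{2n}\Big)^n,\qquad \K_n(x)\ge\Big(\frac xy\Big)^n\K_n(y)\quad(0<x\le y).
\end{equation}

For the Bessel function $J_n$, the next lemma is Kapteyn's inequality \cite[\S8.7]{Wat}. Its proof is a standard use of the Schwarz lemma.

\begin{lemma}\label{kapteyn}
For all $n\ge1$ and $x\ge0$ we have $\Omega_n(x)\le\K_n(x)$.
\end{lemma}

\begin{proof}
We may assume $0<x<n$. For $|\zeta|<1$, put
\[
 z=\frac{2n\zeta}{1+\zeta^2},\qquad R=n\,\frac{1-\zeta^2}{1+\zeta^2}.
\]
Then $\re R>0$ and $R^2=n^2-z^2$, so
\[
 2(\re R)^2=|n^2-z^2|+n^2-\re(z^2)\ge|z|^2-\re(z^2)=2(\im z)^2 .
\]
If $f\in\B_n$, then $f(z)\e^{-R}$ is therefore a holomorphic function of $\zeta$, bounded by $1$ in the unit disc, with a zero of order at least $n$ at the origin. Hence $|f(z)\e^{-R}|\le|\zeta|^n$. The choice $\zeta=\e^{-\alpha}$ gives $z=x$ and $R=\sigma$.
\end{proof}

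\subsection{The local error of an arbitrary scheme}

We assume $L>0$, since otherwise the error is zero.

\begin{lemma}\label{cut}
There is an entire operator-valued function $F$ such that
\begin{equation}\label{Fprop}
 \|F(t)\|=\|\Psi(t)-\e^{tA}\|\quad(t\in\mathbb R),\qquad \|F(z)\|\le2\,\e^{L|\im z|/2}\quad(z\in\mathbb C).
\end{equation}
\end{lemma}

\begin{proof}
Write $\e^{-zA}\Psi(z)=\e^{zD_m}\cdots\e^{zD_1}$, with $D_j$ skew-adjoint and $\sum_j\|D_j\|=L$. After dividing one exponential into two if necessary, there is an index $k$ with $\|D_1\|+\cdots+\|D_k\|=L/2$. Put
\[
 U(z)=\e^{zD_k}\cdots\e^{zD_1},\qquad V(z)=\e^{-zD_{k+1}}\cdots\e^{-zD_m},\qquad F=U-V .
\]
Then $F(z)=V(z)\e^{-zA}\big(\Psi(z)-\e^{zA}\big)$, and $V(z)\e^{-zA}$ is unitary for real $z$. The second assertion follows from $\|\e^{zD_j}\|\le\e^{|\im z|\,\|D_j\|}$.
\end{proof}

\begin{theorem}\label{main}
Suppose that the method \eqref{method} is of order $p$ for the bounded skew-adjoint operators $A_1,\dots,A_N$, and let $n=p+1$. Then, for all $h>0$,
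\[
 \|\Psi(h)-\e^{hA}\|\le2\,\Omega_n\Big(\frac{hL}2\Big)\le2\,\K_n\Big(\frac{hL}2\Big)\le2\Big(\frac{\e hL}{4n}\Big)^n .
\]
\end{theorem}

\begin{proof}
Take $F$ as in Lemma \ref{cut}. By \eqref{order}, it has a zero of order at least $n$ at the origin. For unit vectors $u,v$, the function
\begin{equation}\label{scalar}
 f(z)=\tfrac12\big\langle F(2z/L)u,v\big\rangle
\end{equation}
thus belongs to $\B_n$. Evaluate it at $hL/2$ and take the supremum over $u,v$. The other two inequalities are Lemma \ref{kapteyn} and \eqref{Kprop}.
\end{proof}

The same argument can take commutators into account.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, suppose also that $\|\Psi(t)-\e^{tA}\|\le\kappa|t|^m$ for all real $t$, with an integer $1\le m\le p$. Then
\[
 \|\Psi(h)-\e^{hA}\|\le\kappa h^m\,\Omega_{n-m}(hL/2).
\]
\end{corollary}

\begin{proof}
We may assume $\kappa>0$. With $f$ as in \eqref{scalar}, the function $2\kappa^{-1}(2z/L)^{-m}f(z)$ is entire, has exponential type at most $1$, and is bounded by $1$ on $\mathbb R$. So it belongs to $\B_{n-m}$.
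\end{proof}

For example, the Lie--Trotter estimate \cite{Suz,CM} allows $m=2$ and $\kappa=\frac12\sum_k\|[C_k,C_1+\cdots+C_{k-1}]\|$. The resulting bound has the full order $h^{p+1}$ and vanishes when the operators commute.

\subsection{Composition methods and the global error}

Suppose that $\Psi(h)$ is composed of Strang steps, or of Lie--Trotter steps and their adjoints, with step sizes $\gamma_1h,\dots,\gamma_sh$. Then $\ell\le a\sum_i|\gamma_i|$, and Theorem \ref{main} gives
\begin{equation}\label{compo}
 \|\Psi(h)-\e^{hA}\|\le2\left(\frac{\e}{4n}\Big(1+\sum_{i=1}^s|\gamma_i|\Big)\lambda\right)^n,\qquad \lambda=ha .
\end{equation}
For any method, unitarity and a telescoping sum show that $k$ steps of size $h=t/k$ satisfy
\[
 \|\Psi(h)^k-\e^{tA}\|\le\frac2{k^p}\Big(\frac{\e tL}{4n}\Big)^n .
\]

Even after replacing $L$ by $a+\ell$, the last bound of Theorem \ref{main} equals the symmetric bound in \eqref{old} multiplied by
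\[
 \mu_n=n!\Big(\frac{\e}{2n}\Big)^n\sim\frac{\sqrt{2\pi n}}{2^n}.
\]
We have $\mu_n<1$ for all $n\ge2$. The number of steps that guarantees a given accuracy is multiplied by $\mu_{p+1}^{1/p}$, which tends to $1/2$. Table \ref{tab} lists these factors.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 order $p$ & 1 & 2 & 4 & 6 & 8 & 10\\ \hline
 error bound, $\mu_{p+1}$ & 0.924 & 0.558 & 0.178 & 0.0524 & 0.0148 & 0.00409\\
 number of steps, $\mu_{p+1}^{1/p}$ & 0.924 & 0.747 & 0.650 & 0.612 & 0.591 & 0.577\\ \hline
\end{tabular}
\caption{Ratio between the last bound of Theorem \ref{main}, with $L$ replaced by $a+\ell$, and the smaller of the two expressions in \eqref{old}.}
\label{tab}
\end{table}

\section{Refined bounds}\label{refined}

Section 3 of \cite{CM} sharpens \eqref{old} by estimating the first few Taylor coefficients of the error separately. The function that remains after subtracting them is unbounded on $\mathbb R$, so Lemma \ref{kapteyn} does not apply to it. We show by interpolation that the improved remainder can be used nevertheless.

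\subsection{Approximation and interpolation by polynomials}

\begin{lemma}\label{approx}
Let $f\in\B_n$, $n\ge0$. There are polynomials $P_M$ of degree at most $M$, divisible by $t^n$ and bounded by $1$ on $[-1,1]$, such that $P_M(z/M)\to f(z)$ locally uniformly as $M\to\infty$. They can be taken real if $f$ is real on $\mathbb R$.
\end{lemma}

\begin{proof}
Fix $0<\rho<1$ and choose $\delta>0$ with $\rho\sinh\delta<\delta$. On the ellipse $t=\cos(u+\ii\delta)$, $u\in\mathbb R$, the entire function $t^{-n}f(\rho Mt)$ is bounded by $(\sinh\delta)^{-n}\e^{\rho M\sinh\delta}$. Its $k$th Chebyshev coefficient is therefore at most
\[
 2(\sinh\delta)^{-n}\e^{\rho M\sinh\delta-k\delta}
\]
in modulus. Truncate the Chebyshev series at degree $M-n$ and multiply by $t^n$. The resulting polynomial differs from $f(\rho Mt)$ by $o(1)$, uniformly in a fixed complex neighbourhood of $[-1,1]$. After division by a number tending to $1$, it is bounded by $1$ on $[-1,1]$. This proves the claim for $f(\rho z)$, and a diagonal argument with $\rho\to1$ finishes the proof.
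\end{proof}

\begin{proposition}\label{interp}
If $f(z)=\sum_kf_kz^k$ belongs to $\B_0$, then for all $m\ge1$ and $x\ge0$,
\[
 |f(x)|\le\sum_{k<m}|f_k|\,x^k+\Omega_m(x).
\]
\end{proposition}

\begin{proof}
Let $M=m+2d+1$. We first show that any polynomial $P(t)=\sum_kb_kt^k$ of degree at most $M$, bounded by $1$ on $[-1,1]$, satisfies
\begin{equation}\label{polyineq}
 |P(t)|\le\sum_{k<m}|b_k|\,t^k+\Omega_m(M\arcsin t),\qquad0\le t\le1 .
\end{equation}

The monomials $t^{m+2},t^{m+4},\dots,t^{m+2d}$ form a Chebyshev system on $(0,1]$. Take the error of the best uniform approximation of $t^m$ on $[0,1]$ by their span, and normalize it to have maximum modulus $1$. This gives a polynomial $P^*(t)=t^mR(t)$, with $R$ even of degree at most $2d$. By the alternation theorem, $P^*$ takes the values $\pm1$ alternately at points $0<\xi_0<\cdots<\xi_d\le1$. Since $P^*(\sin(z/M))\in\B_m$, we have
\begin{equation}\label{Pstar}
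 |P^*(t)|\le\Omega_m(M\arcsin t),\qquad 0\le t\le1.
\end{equation}
In particular, the last term of \eqref{polyineq} equals $1$ for $t\ge\xi_0$, and \eqref{polyineq} is then trivial.

Let $0\le t<\xi_0$ and put $Q(t)=\prod_{j=0}^d(1-t^2/\xi_j^2)$. The degree of $t^mQ$ is $M+1$, so the partial fraction expansion of $P/(t^mQ)$ gives
\[
 P(t)=\sum_{k<m}b_kt^k\,w_{m-k}(t)+\sum_{\xi=\pm\xi_0,\dots,\pm\xi_d}P(\xi)\Big(\frac t\xi\Big)^m l_\xi(t).
\]
Here the $l_\xi$ are the Lagrange basis polynomials of the $2d+2$ nodes, and $w_j$ is $Q$ times the Taylor polynomial of $1/Q$ of degree $j-1$. The Taylor coefficients of $1/Q$ are nonnegative, so $0\le w_j(t)\le1$. Both $l_{\xi_j}(t)$ and $l_{-\xi_j}(t)$ have sign $(-1)^j$, and $R(\xi_j)=R(-\xi_j)$ alternates in sign with $j$. Hence
\[
 \sum_\xi\Big|\frac t\xi\Big|^m|l_\xi(t)|=t^m\Big|\sum_\xi R(\xi)\,l_\xi(t)\Big|=|P^*(t)|,
\]
and \eqref{polyineq} follows from \eqref{Pstar}.

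Finally, apply \eqref{polyineq} at $t=\sin(x/M)$ to the polynomials that Lemma \ref{approx} gives for $f\in\B_0$, and let $d\to\infty$.
\end{proof}

\subsection{Refined estimates of the local error}

\begin{theorem}\label{mainrefined}
Under the assumptions of Theorem \ref{main}, let $F(z)=\sum_kF_kz^k$ be any entire function satisfying \eqref{Fprop}. Then, for every $q\ge p$,
\[
 \|\Psi(h)-\e^{hA}\|\le\sum_{k=p+1}^q\|F_k\|\,h^k+2\,\Omega_{q+1}\Big(\frac{hL}2\Big).
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{interp} with $m=q+1$ to the functions \eqref{scalar}.
\end{proof}

For a palindromic product, write $\Psi=\Phi^*\Phi$, where $\Phi$ is its first half, and put $\Theta(z)=\Phi(z)\e^{-zA/2}$. As in \cite[Lemma 2.6]{CM},
\[
 \Psi(z)-\e^{zA}=\Phi^*(z)\big(\Theta(z)-\Theta(-z)\big)\e^{zA/2},
\]
so $F(z)=\Theta(z)-\Theta(-z)$ satisfies \eqref{Fprop}. Its coefficients are exactly those estimated in \cite[Theorem 3.3]{CM}. The remainder in that theorem can therefore be multiplied by $\mu_{q+1}$, with the other terms unchanged.

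\subsection{A numerical example}

We take the sixth-order composition of 13 Strang steps discussed in \cite[Section 3.4]{CM}, and use the constants reported there. Inequality \eqref{compo} replaces the symmetric bound $1.63\cdot10^{-2}\lambda^7$ by $8.54\cdot10^{-4}\lambda^7$. Theorem \ref{mainrefined} with $q=8$ replaces
\[
 2.88\cdot10^{-5}\lambda^7+6.54\cdot10^{-4}\lambda^9
 \qquad\text{by}\qquad
 2.88\cdot10^{-5}\lambda^7+9.69\cdot10^{-6}\lambda^9 .
\]

\section{Optimality of the bounds}\label{optimal}

We treat first the order hypothesis \eqref{order} for given operators, and then the more restrictive class of methods of classical order. In this section, $c,c_0,c_1$ denote positive absolute constants. The constants implied in estimates by $\Oh(\cdot)$ are also absolute, except where the symbol indicates the order of a zero.

\subsection{The exact worst case}

\begin{theorem}\label{exact}
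Fix $p\ge1$, $h>0$ and $L>0$. Consider all methods \eqref{method} and skew-adjoint operators such that the method is of order $p$ for these operators and $\|A\|+\ell=L$. Then
\[
 \sup\|\Psi(h)-\e^{hA}\|=2\,\Omega_{p+1}(hL/2).
\]
The supremum is unchanged if only $2\times2$ matrices are allowed.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, only the lower bound needs proof. Put $x=hL/2$ and let $f\in\B_n$. Multiply $f$ by a unimodular constant so that $f(x)\ge0$, and replace it by $\frac12\big(f(z)+\overline{f(\bar z)}\big)$. This makes $f$ real on $\mathbb R$ without changing $|f(x)|$.

With $P_M$ from Lemma \ref{approx}, the function $T(u)=P_M(\sin u)$ is a real trigonometric polynomial of degree at most $M$, with $|T|\le1$ and $T(u)=\Oh(u^n)$. By the Fej\'er--Riesz theorem, $1-T^2=|G|^2$ on $\mathbb R$ for a complex trigonometric polynomial $G$ of degree at most $M$. For real $u$, the matrix
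\[
 W(u)=\begin{pmatrix}1-2T^2&2TG\\-2T\overline G&1-2T^2\end{pmatrix}
\]
is unitary, and $\|W(u)-I\|=2|T(u)|$.

We factorize $W$ as in \cite{Haah}. With $w=\e^{\ii u/2}$ and $m=4M$, it has the form
\[
 W(u)=W_{-m}w^{-m}+W_{-m+2}w^{-m+2}+\cdots+W_mw^m .
\]
Unitarity implies $W_mW_{-m}^\dagger=0$. If $\Pi$ is the orthogonal projection onto the range of $W_m^\dagger$, then $W_m(I-\Pi)=0$ and $W_{-m}\Pi=0$. Put $B_1=\frac\ii2(2\Pi-I)$. Then
\[
 W(u)\e^{-uB_1}=W(u)\big(w^{-1}\Pi+w(I-\Pi)\big)
\]
is unitary and has the same form as $W$, with $m-1$ in place of $m$. Repeating this step and using $W(0)=I$, we obtain
\[
 W(u)=\e^{uB_m}\cdots\e^{uB_1},\qquad B_j^\dagger=-B_j,\quad\|B_j\|=\tfrac12 .
\]
Since $n\ge2$, we have $\sum_jB_j=W'(0)=0$.

Now let $\nu=L/(2M)$, $N=m-1$, $A_j=\nu B_j$ for $j\le N$, and $\Psi(t)=\e^{tA_N}\cdots\e^{tA_1}$. Then $A=-\nu B_m$ and $\e^{-tA}\Psi(t)=W(\nu t)$. So $\Psi$ is of order $p$ for these matrices, and $\|A\|+\ell=m\nu/2=L$. Its error at $h$ is $2|P_M(\sin(x/M))|$, which tends to $2|f(x)|$.
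\end{proof}

\subsection{The size of the extremal function}

We next show that replacing $\Omega_n$ by $\K_n$ costs only a constant factor. We need some familiar properties of Bessel functions, in the notation \eqref{param}.

\begin{lemma}\label{bessel}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $0<x<n$ and $m\ge n$, then $0<J_{m+1}(x)\le\e^{-\alpha}J_m(x)$. If $m\ge2n$, then also $J_{m+1}(x)\le J_m(x)/3$.
\item[(ii)] There is $x_n\in(0,n)$ with $\K_n(x_n)\ge c_0$ such that, for $0<x\le x_n$, we have $\sigma\ge1$ and $J_n(x)\ge c_0\,\sigma^{-1/2}\K_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The power series of $J_m$ shows that (i) holds for large $m$. The remaining cases follow by downward induction from $J_m=\frac{2(m+1)}xJ_{m+1}-J_{m+2}$, using $2n/x=\e^\alpha+\e^{-\alpha}$.

For (ii), replace $u$ by $u-\ii\alpha$ in $J_n(x)=\frac1{2\pi}\int_{-\pi}^\pi\e^{\ii(x\sin u-nu)}du$. This gives
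\[
 J_n(x)=\frac{\K_n(x)}\pi\int_0^\pi\e^{-\sigma(1-\cos u)}\cos\big(n(u-\sin u)\big)\,du .
\]
On $[0,\pi]$ we have $2u^2/\pi^2\le1-\cos u\le u^2/2$ and $\cos(n(u-\sin u))\ge1-n^2u^6/72$. For $\sigma\ge1$, the integral is thus at least $c\,\sigma^{-1/2}-\Oh(n^2\sigma^{-7/2})$. The lower bound for $J_n$ follows when $\sigma^3\ge bn^2$, for a large absolute constant $b\ge1$.

If $n\ge8b$, define $x_n$ by $\sigma^3=bn^2$. At this point $\sigma\le n/2$, so $n\alpha-\sigma\le\sigma^3/n^2=b$ and $\K_n(x_n)\ge\e^{-b}$. For the finitely many other $n$, take $x_n=\sqrt{n^2-1}$. It suffices to note that $J_n/\K_n$ extends to a positive continuous function on $[0,x_n]$.
\end{proof}

\begin{proposition}\label{size}
For all $n\ge2$ and $x\ge0$ we have $c\,\K_n(x)\le\Omega_n(x)\le\K_n(x)$.
\end{proposition}

\begin{proof}
By Lemma \ref{kapteyn}, Lemma \ref{bessel}(ii) and the monotonicity of $\Omega_n$, it suffices to prove the lower bound for $0<x\le x_n$. Put $\rho=\e^{-2\alpha}$, $b(u)=(1-\e^{-2\ii u})/(1-\rho\,\e^{-2\ii u})$ and
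\[
 f(z)=\frac1{2\pi}\int_{-\pi}^\pi b(u)\,\e^{\ii(z\sin u-nu)}du=J_n(z)-(1-\rho)\sum_{k\ge1}\rho^{k-1}J_{n+2k}(z).
\]
Since $|b|\le2$, we have $f/2\in\B_n$. Lemma \ref{bessel}(i) gives $f(x)\ge J_n(x)/(1+\rho)\ge J_n(x)/2$.

We claim that $|f(z)|=\Oh(\sigma^{-1/2})$ on $\mathbb R$. For $|z|\le n/2$ this follows from Lemma \ref{kapteyn}, because $\K_n(n/2)$ decays exponentially in $n$. For $|z|\ge n/2$, divide $[-\pi,\pi]$ into intervals on which $d/2\le|\sin u|\le d$, with $d=1,\frac12,\frac14,\dots$. There are at most four for each $d$, each of length $\Oh(d)$, and on them the second derivative of the phase has modulus at least $nd/4$. We have
\[
 |b(u)|\le\frac{2|\sin u|}{1-\rho},\qquad |b'(u)|\le\frac2{1-\rho},\qquad\int_{-\pi}^\pi|b'(u)|\,du\le4\pi,\qquad1-\rho\ge\frac\sigma n .
\]
So the supremum and the variation of $b$ on each interval are $\Oh(\min\{1,nd/\sigma\})$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} bounds an integral $\int b\,\e^{\ii\phi}$ with $|\phi''|\ge\eta$ by $\Oh\big(\eta^{-1/2}(\sup|b|+\int|b'|)\big)$. Hence
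\[
 |f(z)|=\Oh\Big(\sum_d(nd)^{-1/2}\min\{1,nd/\sigma\}\Big)=\Oh(\sigma^{-1/2}).
\]
It follows that $c\sqrt\sigma\,f\in\B_n$, and Lemma \ref{bessel}(ii) completes the proof.
\end{proof}

\subsection{Methods of classical order}

The products in the proof of Theorem \ref{exact} have high order only for special matrices. We now construct methods that satisfy all the order conditions and still come close to the bound.

Fix $n\ge2$ and let $s(\theta)=\sgn\sin n\theta$. Given bounded operators $X,Y$, put $H(\theta)=X$ where $s(\theta)=1$ and $H(\theta)=Y$ where $s(\theta)=-1$. For $\varphi\in\mathbb C$, let $U_\varphi(\theta,\theta')$ be the propagator of
\begin{equation}\label{ode}
 \frac{dU}{d\theta}=\sin(\theta-\varphi)\,H(\theta)\,U,
\end{equation}
and define
\[
 W(X,Y)=U_0(3\pi/2,-\pi/2).
\]
This is a finite product of exponentials of real multiples of $X$ and $Y$. The moduli of its coefficients add up to $\int_0^{2\pi}|\sin\theta|\,d\theta=4$. For odd $n$ it is palindromic, because $\sin\theta\,H(\theta)$ is invariant under $\theta\mapsto\pi-\theta$. The next lemma expresses the order of Uhrig's sequence \cite{Uhr,YL,UL}; the proof is that of the polygon cancellation lemma in \cite{MDK}.

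\begin{lemma}\label{polygon}
If $\cos n\varphi=0$, then $U_\varphi(\theta+2\pi,\theta)=I$ for all $\theta$. Moreover, $W(tX,tY)=I+\Oh(t^n)$ for all $X,Y$.
\end{lemma}

\begin{proof}
If $\cos n\varphi=0$, the coefficient in \eqref{ode} is odd about $\theta=\varphi$. Hence $U_\varphi(\varphi+\pi,\varphi)=U_\varphi(\varphi-\pi,\varphi)$, and the propagator over this period is $I$. Propagators over different periods are conjugate, which proves the first claim.

Now replace $X,Y$ by $tX,tY$. The coefficient of $t^k$ in $U_\varphi(3\pi/2,-\pi/2)-I$ is a trigonometric polynomial in $\varphi$ of degree at most $k$, with $2n$ zeros in a period. It vanishes identically if $k<n$.
\end{proof}

To bound the error of $W$ from below we use the matrices
\[
 Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and take $X$ and $Y$ nearly parallel.

\begin{proposition}\label{loop}
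For $n\ge2$ and $0<x\le x_n$ there is $\beta\in(0,n^{-1/2}]$ such that $X=\frac{\ii x}2(Z+\beta S)$ and $Y=\frac{\ii x}2(Z-\beta S)$ satisfy
\[
 \|W(X,Y)-I\|\ge\frac{c_1}{\sqrt{\log(n+1)}}\,\K_n(x).
\]
\end{proposition}

\begin{proof}
Let $f(\varphi,\beta)$ be the $(2,1)$ entry of $U_\varphi(\pi,0)-U_\varphi(-\pi,0)$. For real $\beta$, the matrix $W$ is unitarily conjugate to $U_0(\pi,0)U_0(-\pi,0)^{-1}$, so
\[
 \|W-I\|\ge|f(0,\beta)| .
\]
Conjugation by $Z$ shows that $f$ is odd in $\beta$, and we write $f=\sum_{k\text{ odd}}f_k(\varphi)\beta^k$. Each $f_k$ is entire and $2\pi$-periodic. By Lemma \ref{polygon}, it vanishes at the zeros of $\cos n\varphi$. We also note, by reversing $\theta$, that $U_\varphi(-\pi,0)$ is obtained from $U_\varphi(\pi,0)$ by changing the signs of $\varphi$ and $\beta$.

\smallskip\noindent\emph{(a) The linear term.}
First-order perturbation theory and the series $s(\theta)=\frac4\pi\sum_{k\text{ odd}}k^{-1}\sin kn\theta$ give
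\[
 f_1(0)=\ii x\int_0^\pi s(\theta)\sin\theta\;\e^{-\ii x\cos\theta}d\theta=-4n\sum_{k\text{ odd}}(-\ii)^{kn}J_{kn}(x).
\]
Here we integrated by parts and used $\int_0^\pi\e^{-\ii x\cos\theta}\cos m\theta\,d\theta=\pi(-\ii)^mJ_m(x)$. This is the Bessel behaviour noted in \cite{Uhr}. By Lemma \ref{bessel}(i), $J_{(k+2)n}(x)\le J_{kn}(x)/3$, so
\begin{equation}\label{linear}
 |f_1(0)|\ge2nJ_n(x)\ge2c_0\,n\,\sigma^{-1/2}\K_n(x).
\end{equation}

\smallskip\noindent\emph{(b) A majorant for the other terms.}
For $g\ge0$, let $P(\theta,\theta')$ be the propagator of
\[
 \frac{dP}{d\theta}=M(\theta)P,\qquad M(\theta)=\frac\sigma2\cos\theta\;Z+gS .
\]
Its entries are power series in $g$ with nonnegative coefficients for $\theta\ge\theta'$. Since $SM(v+\pi)=M(v)S$, differentiation in $v$ shows that the sum of the off-diagonal entries over half a period,
\[
 Q(g)=\tr\big(S\,P(v+\pi,v)\big)=\sum_kQ_kg^k,
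\]
does not depend on $v$.

Let $\varphi=\xi\pm\ii\alpha$ with $\xi$ real. The diagonal part of the coefficient in \eqref{ode} then has real part $\pm\frac\sigma2\cos(\theta-\xi)Z$, which is a translate of the diagonal part of $M$. The off-diagonal entries have modulus at most $\frac x2|\beta|\cosh\alpha=\frac n2|\beta|$. Expand both propagators in iterated integrals with respect to their off-diagonal parts, and compare the integrands. The coefficient of $\beta^k$ in the $(2,1)$ entry of $U_\varphi(\pi,0)$ is then at most $(n/2)^kQ_k$ in modulus. By the symmetry noted above, the same holds for $U_\varphi(-\pi,0)$. Thus
\[
 |f_k(\varphi)|\le2(n/2)^kQ_k\qquad\text{for }|\im\varphi|=\alpha .
\]
On these two lines, $|\cos n\varphi|\ge\sinh n\alpha\ge\e^{n\alpha}/3$, because $n\alpha\ge\sigma\ge1$. The maximum principle for the entire periodic function $f_k(\varphi)/\cos n\varphi$ yields
\begin{equation}\label{higher}
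 |f_k(0)|\le6\,\e^{-n\alpha}(n/2)^kQ_k .
\end{equation}

\smallskip\noindent\emph{(c) The size of the majorant.}
From now on, $g=\sqrt{\sigma/\log(1+\sigma)}\ge1$. For $0\le t\le\pi/2$, put $R(t)=P(\pi,\frac\pi2+t)\,P(\frac\pi2-t,0)$. Then $R(0)=P(\pi,0)$ and $R(\pi/2)=I$. Since $M(\frac\pi2+t)+M(\frac\pi2-t)=2gS$,
\[
 R'(t)=-2g\,P(\pi,\tfrac\pi2+t)\,S\,P(\tfrac\pi2-t,0).
\]
Gronwall's inequality gives
\[
 \|R'(t)\|\le2g\exp\int_t^{\pi/2}\sqrt{\sigma^2\sin^2v+4g^2}\,dv .
\]
The integral in the exponent is at most
\[
 \sigma\cos t+\int_0^{\pi/2}\frac{4g^2\,dv}{2g+2\sigma v/\pi}
 =\sigma\cos t+\frac{2\pi g^2}\sigma\log\Big(1+\frac\sigma{2g}\Big)\le\sigma\cos t+2\pi .
\]
As $\tr S=0$, we conclude that
\begin{equation}\label{Qbound}
 Q(g)\le2\,\|P(\pi,0)-I\|\le4\e^{2\pi}g\int_0^{\pi/2}\e^{\sigma\cos t}dt=\Oh\big(g\,\sigma^{-1/2}\e^\sigma\big).
\end{equation}

\smallskip\noindent\emph{(d) The choice of $\beta$.}
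Take $\beta=2\varepsilon g/n$ with $0<\varepsilon\le1/3$. Then $\beta^2\le1/n$, since $1\le\sigma\le n$. By \eqref{higher}, the terms with $k\ge3$ contribute at most $6\,\e^{-n\alpha}\varepsilon^3Q(g)$ to $|f(0,\beta)|$. Together with \eqref{linear}, \eqref{Qbound} and \eqref{param}, this gives
\[
 |f(0,\beta)|\ge\big(4c_0\varepsilon-\Oh(\varepsilon^3)\big)\frac{\K_n(x)}{\sqrt{\log(1+\sigma)}} .
\]
A sufficiently small absolute constant $\varepsilon$ proves the proposition.
\end{proof}

It remains to insert $W$ into a method that contributes almost no error of its own and has $\ell$ close to $a$.

\begin{theorem}\label{classical}
Let $p\ge1$, $h>0$ and $0<a<\ell_0$. There are skew-Hermitian $2\times2$ matrices $A_1,A_2$ with $\|A_1\|+\|A_2\|=a$, and a method $\Psi$ of classical order $p$ with $\ell\le\ell_0$, such that
\[
 \|\Psi(h)-\e^{hA}\|\ge\frac c{\sqrt{\log(p+1)}}\;\K_{p+1}\Big(\frac{h(\ell_0-a)}2\Big).
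\]
If $p$ is even, $\Psi$ can be taken symmetric.
\end{theorem}

\begin{proof}
Put $y=h(\ell_0-a)/2$ and $x=\min\{y/(1+1/n),\,x_n\}$. By \eqref{Kprop} and Lemma \ref{bessel}(ii), $\K_n(x)\ge c\,\K_n(y)$. Take $\beta,X,Y$ from Proposition \ref{loop}, and set
\[
 \nu=\frac{x\sqrt{1+\beta^2}}{ah},\qquad A_1=\frac X{\nu h},\qquad A_2=\frac Y{\nu h}.
\]
Then $\|A_1\|=\|A_2\|=a/2$. The norms of the exponents of $W(\nu A_1,\nu A_2)$ add up to
\begin{equation}\label{budget}
 2\nu a=\frac{2x\sqrt{1+\beta^2}}h<\frac{2y}h=\ell_0-a .
\end{equation}

Consider the free nilpotent Lie group of step $p$ on two generators $E_1,E_2$, realized in the algebra of noncommutative polynomials truncated after degree $p$. The Chow--Rashevskii theorem \cite[Chapter 2]{Mont} states in this case that, for every $\eta>0$, the finite products $\prod_j\e^{t_jE_{i_j}}$ with $\sum_j|t_j|<\eta$ form a neighbourhood of the identity. Since $(\e^{E_1/m}\e^{E_2/m})^m\to\e^{E_1+E_2}$, there are such products $R_m(E_1,E_2)$, with $\sum_j|t_j|\to0$, for which
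\[
 \Psi_m(t)=R_m(tA_1,tA_2)\,\big(\e^{tA_1/m}\e^{tA_2/m}\big)^m
\]
is of classical order $p$. As $m\to\infty$, the value of $\ell$ for $\Psi_m$ tends to $a$, and $\Psi_m(t)\to\e^{tA}$ for each real $t$.

Now define
\[
 \Psi(t)=\Psi_m^*(t/2)\;W(\nu tA_1,\nu tA_2)\;\Psi_m(t/2).
\]
By Lemma \ref{polygon}, this method is of classical order $p$. It is symmetric when $n=p+1$ is odd. By \eqref{budget}, it has $\ell\le\ell_0$ for large $m$. Its error at $t=h$ tends to $\|W(X,Y)-I\|$, and Proposition \ref{loop} gives the result.
\end{proof}

\begin{corollary}\label{twosided}
For $p\ge1$ and $x>0$, let $\mathcal E_p(x)$ be the supremum of $\|\Psi(h)-\e^{hA}\|$ over all methods of classical order $p$, skew-adjoint operators and step sizes with $h(a+\ell)\le2x$. Then
\[
 \frac c{\sqrt{\log(p+1)}}\;\K_{p+1}(x)\le\mathcal E_p(x)\le2\,\K_{p+1}(x).
\]
The lower bound persists for $N=2$ and $2\times2$ matrices and, if $p$ is even, for symmetric methods.
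\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{main}. For the lower bound, use Theorem \ref{classical} with $ha=x/(2n)$ and $h\ell_0=2x-ha$. Then $h(\ell_0-a)/2=x(1-\frac1{2n})$, and \eqref{Kprop} gives $\K_n\big(x(1-\frac1{2n})\big)\ge\frac12\K_n(x)$.
\end{proof}

In particular, consider estimates of the form $\e^{o(n)}\big(\gamma h(a+\ell)\big)^n/n!$, valid for all methods of classical order $p=n-1$ and all $h$. The least admissible $\gamma$ is $1/4$, and this remains true for symmetric methods. The symmetric bound in \eqref{old} has $\gamma=1/2$.

\section{Concluding remarks}

When the order is assumed for the given operators, the worst-case local error for given $p$ and $hL$ is exactly $2\,\Omega_{p+1}(hL/2)$. The elementary bound $2\,\K_{p+1}(hL/2)$ matches it up to an absolute constant. The improvement over \eqref{old} applies to every existing scheme and requires no further computation with its coefficients.

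For methods of classical order, a factor $\sqrt{\log(p+1)}$ separates our upper and lower bounds, and we have not been able to remove it. Our examples also have an unrestricted number of stages and, in Corollary \ref{twosided}, a ratio $\ell/a$ that grows with $p$. For a fixed ratio, the upper bound involves $\ell+a$ and the lower bound $\ell-a$, and the optimal rate remains open.

Finally, these are worst-case statements about bounds in terms of norms. For a particular scheme, or for operators with small nested commutators, estimates such as those of \cite{CM,CSTWZ,LWFGC,SM} can be much smaller. It would be interesting to find the optimal constants for bounds that involve only commutators of $p+1$ operators.

\end{document}
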